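\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\Rt}{\widetilde{\mathscr{R}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}

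\title[Destabilization via a Cousin complex]{The derived functors of destabilization via a Cousin complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Powell's theorem that the chain complex built from the Singer functors computes the derived functors of destabilization at an odd prime. A residue pairing shows that this complex is represented by the Cousin complex of a free graded-commutative algebra, whose exactness can be read off from a monomial basis.
\end{abstract}

\maketitle

\section{Introduction}

Every graded module $M$ over the mod $p$ Steenrod algebra $\A$ has a largest unstable quotient $\D M$, its destabilization. The left derived functors $\D_s$ of $\D$ occur in the work of Lannes and Zarati on the Segal conjecture \cite{LZ} and in that of Kuhn and McCarty on the homology of infinite loop spaces \cite{KM}.

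Small complexes for such derived functors originate with Singer \cite{Singer}, who treated iterated loop functors for $p=2$. At that prime, complexes for destabilization are given in \cite{Goerss,KM,Pnotes}. For $p$ odd, Zarati \cite{Zarati} defined the Singer functors $\R_s$ on unstable modules and used them to compute $\D_s\Sigma^{1-s}$ on such modules. Powell \cite{Powell} extended $\R_s$ to all $\A$-modules, defined natural maps $d:\DD_sM\to\DD_{s-1}M$ between the modules
\[
\DD_sM=\Sigma\R_s\Sigma^{s-1}M,
\]
and proved the following result. Throughout, $p$ is odd, and modules are subject to no finiteness or boundedness condition.

\begin{THM}[Powell]\label{THM:main}
The assignment $M\mapsto(\DD_\bullet M,d)$ is an exact functor from $\A$-modules to non-negatively graded chain complexes of $\A$-modules. For all $s\geq0$ there is a natural isomorphism of $\A$-modules $H_s(\DD_\bullet M)\cong\D_sM$.
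\end{THM}

The main points are that $d^2=0$ and that the higher homology vanishes on free modules. In \cite{Powell}, the first is deduced from calculations of Hung and Sum \cite{HS}. The second requires a short exact sequence of complexes involving the Frobenius functor, the identification of its connecting morphism, an injectivity property of free unstable modules, and an induction using connectivity. The proofs for $p=2$ in \cite{KM,Pnotes} follow that strategy, with \cite{KM} drawing on the homology of extended powers to construct the complex. Goerss \cite{Goerss} relies on earlier computations of Singer, of Brown and Gitler, and of Bousfield et al.

Here both points are obtained at once from a duality statement.

\begin{THM}\label{THM:dual}
For each $n\in\Z$, there is an explicit cochain complex of $\A$-modules $(C^\bullet(n),\delta)$, exact in positive cohomological degrees, together with natural isomorphisms
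\[
\Hom_\A(M,C^s(n))\cong\Hom_{\F_p}\big((\DD_sM)^n,\F_p\big)
\]
under which $\delta$ corresponds, up to sign, to the transpose of $d$.
\end{THM}

The external input is Milnor's description of the dual of $\A$, elementary facts about the Dickson invariants, and the extension of Steenrod operations to localizations. The complex $\DD_\bullet M$ is constructed from scratch; the proofs use no result of \cite{Powell} or \cite{HS}, and no calculation with Adem relations.

Several of the ingredients are borrowed. The Singer functors, their differential and the formal last step of the proof come from the work cited above, and the formula for the iterated total power is M\`ui's \cite{Mui}. For the treatment of total operations as additive substitutions, compare \cite{BJ,Inoue}. The algebra $J$ below is, up to sign conventions, Miller's algebra of Brown--Gitler modules \cite{Miller}, and Goerss observed that derived destabilization can be expressed by Ext groups involving these modules (\cite{Goerss}; see also \cite{Kuhn}). The Cousin complex is formed in the same way as the chromatic resolution \cite{MRW}. What appears to be new is to apply that construction to $J$ and to recognize the result as the dual of the Singer complex.

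\bigskip
{\bf Outline of the proof:}
The algebra $J$ is freely generated by the coefficients of a generic additive substitution. Successively inverting its even generators $a_0,a_1,\ldots$ and passing to cokernels gives a resolution
\[
0\to J\to J[a_0^{-1}]\to J/(a_0^\infty)[a_1^{-1}]\to J/(a_0^\infty,a_1^\infty)[a_2^{-1}]\to\cdots
\]
on which $\A$ acts through composition of substitutions. By a form of Weierstrass preparation, the $s$th term is coinduced from its restriction to polynomial substitutions of degree $p^s$. The iterated total Steenrod power is the action of the generic such polynomial $f_s$, normalized to have leading coefficient $\pm1$. Evaluating at $f_s$ and taking a residue therefore gives a perfect pairing with $\DD_sM$. Compatibility with the differentials is the change of variables given by splitting off a factor of degree $p$ from $f_s$.

\bigskip
{\bf Organization of the paper:}
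Section \ref{sect:prelim} fixes conventions and Section \ref{sect:singer} constructs $\DD_s$ and $d$. The Cousin complex is studied in Section \ref{sect:cousin}. Theorem \ref{THM:dual} is proved in Section \ref{sect:pairing} and Theorem \ref{THM:main} is deduced in Section \ref{sect:derived}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Modules and algebras}

Write $\F=\F_p$; the letter $\eta$ ranges over $\{0,1\}$. A module is unstable if $\beta^\eta P^im=0$ whenever $2i+\eta>|m|$. Suspension is taken to be $\Sigma M=M\otimes\Sigma\F$, so that the operations commute without sign with $m\mapsto\sigma m$. An \emph{algebra} means a $\Z/2$-graded $\F$-algebra which is commutative with the Koszul sign rule.

For a vector space $B$, let $B\hotimes M$ be the space of formal sums $\sum_{t\geq t_0}z_t$ with $z_t\in B\otimes M^t$. If $B$ is an $\A$-module, the homogeneous sums form an $\A$-module by the Cartan formula, and the same notation is used for this module.

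\subsection{Substitutions}

Let $H=H^*(B\Z/p)=\Lambda(x)\otimes\F[y]$, with $\beta x=y$. A \emph{substitution} over an algebra $B$ is a pair of series
\begin{equation}\label{eq:subst}
f=\Big(a_0x+\sum_{i\geq0}b_iy^{p^i},\ \sum_{i\geq0}\bar a_iy^{p^i}\Big),
\qquad \bar a_0=a_0^2,\quad \bar a_i=a_i\ \ (i>0),
\end{equation}
with the $a_i\in B$ even and the $b_i\in B$ odd. The bar notation is used in the same way for other sequences. Substitutions form a monoid under composition, and $f$ is invertible exactly when $a_0$ is. The universal substitution is defined over
\[
J=\Lambda(b_0,b_1,\ldots)\otimes\F[a_0,a_1,\ldots].
\]
The dual Steenrod algebra $\A_*$ carries the universal substitution with $a_0=1$, namely $u=(x+\sum\tau_iy^{p^i},\sum\xi_iy^{p^i})$ with $\xi_0=1$, and its coproduct corresponds to composition. Milnor's results \cite{Milnor} thus take the following standard form.

\begin{theorem}[Milnor]\label{thm:milnor}
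An $\A$-module structure on a graded vector space $M$ amounts to a family of continuous left $B$-linear operators $g^*$ on $B\hotimes M$, indexed by the invertible substitutions $g$ over algebras $B$, natural in $B$, and satisfying
\[
(g\circ h)^*=h^*g^*,\qquad (cx,c^2y)^*m=c^{|m|}\otimes m.
\]
The map $u^*:M\to\A_*\hotimes M$ is adjoint to the action of $\A$. Moreover:
\begin{enumerate}
\item $g^*$ is natural in $M$, and $g^*(m\otimes m')=g^*(m)\,g^*(m')$;
\item for $M=H$, one has $(g^*x,g^*y)=g$;
\item $(x+by,\,y+ay^p)^*m=\sum_{i,\eta}b^\eta a^i\otimes\beta^\eta P^im$.
\end{enumerate}
\end{theorem}

\subsection{Dickson and M\`ui invariants}

Let $H_s=H^{\otimes s}$, with generators $x_j,y_j$ for $1\leq j\leq s$. The Dickson invariants are defined by
\[
\prod_{v\in\langle y_1,\ldots,y_s\rangle}(y-v)=\sum_{i=0}^s(-1)^{s-i}Q_{s,i}\,y^{p^i}.
\]
The elements $Q_{s,0},\ldots,Q_{s,s-1}$ are algebraically independent, and $Q_{s,0}=L_s^{p-1}$, where $L_s=\det(y_j^{p^i})_{0\leq i<s,\,1\leq j\leq s}$ \cite{Dickson}. Let $M_{s,i}$ be the determinant obtained by replacing the row $(y_j^{p^i})_j$ by $(x_j)_j$. Following \cite{Mui}, put $\e_s=L_s^{(p-1)/2}$ and $\tilde M_{s,i}=M_{s,i}L_s^{(p-3)/2}$.

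The $\tilde M_{s,i}$ are obtained from the $x_j$ by a matrix which is invertible over $\F(y_1,\ldots,y_s)$. Hence, for $s>0$, there is a free subalgebra
\[
K_s=\Lambda(\tilde M_{s,0},\ldots,\tilde M_{s,s-1})\otimes\F[\e_s,Q_{s,1},\ldots,Q_{s,s-1}]\subset H_s,
\]
with $|\tilde M_{s,i}|=p^s-2p^i$, $|\e_s|=p^s-1$ and $|Q_{s,i}|=2(p^s-p^i)$. The \emph{type} of a monomial in these generators is the sum, modulo $2$, of the exponents of $\e_s$ and of the $\tilde M_{s,i}$. An element $\gamma\in GL_s(\F)$ multiplies a monomial of type $t$ by $\chi(\gamma)^t$, where $\chi=\det^{(p-1)/2}$.

Put $\Phi_s=H_s[\e_s^{-1}]$ and $K_0=\Phi_0=\F$. The action of $\A$ on $H_s$ extends uniquely to $\Phi_s$ subject to the Cartan formula \cite{Wilkerson}.

\subsection{Residues}

The following says that perturbing the variables by $p$th powers does not change a residue.

\begin{lemma}\label{lem:residue}
Let $t_i$ be finitely many variables, let $k_i\in\Z$, and let each $c_i$ be an $\F$-multiple of a Laurent monomial in these variables. If the term
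\[
\prod_i\binom{k_i}{j_i}t_i^{k_i-j_i}c_i^{pj_i}
\]
of the binomial expansion of $\prod_i(t_i+c_i^p)^{k_i}$ is a non-zero multiple of $\prod_it_i^{-1}$, then $j_i=0$ and $k_i=-1$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that the $j_i$ are not all zero, and choose $j_l\neq0$ of least $p$-adic valuation $v$. Comparing exponents of $t_l$ shows that $p^{v+1}$ divides $k_l-j_l+1$. The identity $j_l\binom{k_l}{j_l}=(k_l-j_l+1)\binom{k_l}{j_l-1}$ then shows that $p$ divides $\binom{k_l}{j_l}$, so the term is zero.
\end{proof}

Let $\partial:\Phi_1\to\F$ take the coefficient of $x_1y_1^{-1}$. It kills the image of $\beta$, which lies in even degrees. It kills the image of $P^i$ for $i>0$, by the lemma applied to $\sum_iP^i(x_1y_1^k)=x_1(y_1+y_1^p)^k$. Thus Singer's evaluation map (cf.\ \cite{LS})
\begin{equation}\label{eq:eval}
\Phi_1\hotimes M\to\Sigma^{-1}M,\qquad c\otimes m\mapsto(-1)^{|m|}\partial(c)\,\sigma^{-1}m
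\end{equation}
is $\A$-linear.

\section{The functors $\R_s$}\label{sect:singer}

\subsection{Total Steenrod powers}

Write $\eps=\e_1$ and $\mu=-\tilde M_{1,0}$, so that $K_1=\Lambda(\mu)\otimes\F[\eps]$ and $\mu/\eps=-x_1/y_1$. Define substitutions $f_s$ over $H_s$ by
\[
f_0=(x,y),\qquad f_1=(\eps x+\mu y,\ \eps^2y-y^p),\qquad f_s=\nu(f_1)\circ f_{s-1},
\]
where the algebra morphism $\nu:H_1\to H_s$, $(x_1,y_1)\mapsto f_{s-1}(x_s,y_s)$, is applied to the coefficients of $f_1$.

\begin{lemma}[cf.\ \cite{Mui}]\label{lem:fs}
One has
\[
f_s=\Big(q_0x+\sum_{i<s}r_iy^{p^i},\ \sum_{i\leq s}\bar q_iy^{p^i}\Big)
\]
with $q_s=(-1)^s$. For $s>0$, $q_0=\pm\e_s$, $q_i=\pm Q_{s,i}$ $(0<i<s)$ and $r_i=\pm\tilde M_{s,i}$.
\end{lemma}

\begin{proof}
By induction, $f_s$ has this shape, with $q_s=(-1)^s$ and all $q_i$ in $\F[y_1,\ldots,y_s]$. It vanishes at each $(x_j,y_j)$: for $j<s$ by induction, and for $j=s$ because $f_s(x_s,y_s)=\nu(f_1(x_1,y_1))=0$. The second component is additive, so it equals $(-1)^s\prod_v(y-v)$, which gives the $q_i$. Cramer's rule applied to $q_0x_j+\sum_ir_iy_j^{p^i}=0$ gives the $r_i$.
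\end{proof}

From now on, the $q_i$ and $r_i$ with $i<s$ are used as the free generators of $K_s$. For $s>0$, let $\psi:K_s\to K_{s-1}\otimes K_1$ be the algebra morphism carrying $f_s$ to $f_1\circ f_{s-1}$. Use primes for the coefficients of $f_{s-1}$, so that $q'_{s-1}=\pm1$ and $r'_{s-1}=0$. Then
\begin{equation}\label{eq:psi}
\psi q_0=\eps q_0',\qquad
\psi q_i=\eps^2q_i'-(\bar q'_{i-1})^p\ \ (0<i<s),\qquad
\psi r_i=\eps r_i'+\mu\bar q_i'.
\end{equation}
Write $\psi k=\sum k'k''$, with $k'\in K_{s-1}$ and $k''\in K_1$ multiples of monomials. By construction, $k=\sum k'\nu(k'')$ in $H_s$.

The \emph{total Steenrod power} is $\St_s=f_s^*:M\to\Phi_s\hotimes M$. It multiplies degrees by $p^s$. By Theorem \ref{thm:milnor},
\begin{equation}\label{eq:St1}
\St_1m=\sum_{i\geq0,\,\eta}(-1)^i\mu^\eta\eps^{|m|-2i-\eta}\otimes\beta^\eta P^im.
\end{equation}

To compare $\St_s$ with $\St_{s-1}\St_1$, note that $\St_{s-1}:\Phi_1\to\Phi_{s-1}\hotimes\Phi_1$ is an algebra morphism extending $\nu$; it is also denoted $\nu$. Hence $q_0=\nu(\eps)q_0'$ is a unit in $\Phi_{s-1}\hotimes\Phi_1$, which therefore contains $\Phi_s$, compatibly with $\A$ by the Cartan formula. So $\Phi_s\hotimes M$ and $\Phi_{s-1}\hotimes(\Phi_1\hotimes M)$ are both submodules of the $\A$-module of all homogeneous formal sums $\sum_{i,j\in\Z}z_{ij}$, with $z_{ij}\in\Phi_{s-1}\otimes\Phi_1^i\otimes M^j$. The following identity holds there.

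\begin{lemma}\label{lem:iterate}
For $k\in K_s$ and $m\in M$, $\ k\,\St_sm=\sum k'\,\St_{s-1}(k''\St_1m)$.
\end{lemma}

\begin{proof}
By multiplicativity, it suffices to take $k=1$. The component $z_{ij}$ of either side is unchanged on replacing $M$ by $M/M^{>j}$, so we may assume that $\St_1m=\sum c_l\otimes m_l$ is a finite sum. Then
\[
\St_{s-1}\St_1m=\sum\nu(c_l)\,f_{s-1}^*m_l=f_{s-1}^*\,\nu(f_1)^*m=f_s^*m.\qedhere
\]
\end{proof}

\subsection{The Singer functors}

\begin{definition}\label{def:R}
Put $\R_0M=M$. For $s>0$, let $\R_sM\subset\Phi_s\hotimes M$ be spanned by the elements $k\,\St_sm$, where $m\in M$ is homogeneous and $k\in K_s$ is a monomial of type $|m|$.
\end{definition}

As $f_s^*$ is an invertible operator on $\Phi_s\hotimes M$, the map $k\otimes m\mapsto k\,\St_sm$ is injective on $K_s\otimes M$. For $s>0$ this gives a natural isomorphism of vector spaces
\begin{equation}\label{eq:free}
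\R_sM\cong\bigoplus_{t\in\Z}K_s^{(t)}\otimes M^t,
\end{equation}
where $K_s^{(t)}$ is spanned by the monomials of type $t$, and $k\otimes m$ has degree $|k|+p^s|m|$. In particular, $\R_s$ is exact.

\begin{proposition}\label{prop:R}
For $s>0$, $\R_sM$ is an $\A$-submodule of $\Phi_s\hotimes M$, and also of $\R_{s-1}\R_1M$.
\end{proposition}

\begin{proof}
An element $\gamma\in GL_s$ carries $f_s$ to $(\chi(\gamma)x,y)\circ f_s$, so it multiplies $\St_sm$ by $\chi(\gamma)^{|m|}$. Thus $\R_sM$ is the space of $GL_s$-invariants in $\Rt_sM:=K_s\cdot\St_sM$. For the first assertion, it suffices to show that $\Rt_sM$ is stable under $\A$.

Suppose first that $M$ is unstable. By \eqref{eq:St1}, $\St_1$ maps $M$ to the unstable module $H_1\otimes M$, and by Lemma \ref{lem:iterate} its $s$-fold iterate is $\St_s$. Writing $\St_1m=\sum c_l\otimes m_l$, we obtain
\[
\St_1\St_sm=\St_{s+1}m=\St_s\St_1m=\sum\St_s(c_l)\,\St_s(m_l),
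\]
where $\St_s(c_l)\in K_s\otimes H_1$. The element of $GL_{s+1}$ which moves the last tensor factor of $H_{s+1}$ to the front changes $\St_{s+1}m$ at most by a sign. Hence $\St_1\St_sm\in H_1\otimes\Rt_sM$. By \eqref{eq:St1}, every $\beta^\eta P^i\St_sm$ lies in $\Rt_sM$.

In particular, $\beta$ and the $P^i$ send $\St_sx$ and $\St_sy$ into $K_s\otimes H$. By the Cartan formula and induction on $i$, they send the coefficients of $f_s$ into $K_s$. So $K_s$ is stable, and hence so is $\Rt_sM$.

For general $M$, fix $z=k\,\St_sm$ and $\theta\in\A$; we may assume that $m$ generates $M$. For $j\gg0$, the map $\Rt_sM\to\Rt_s(M/M^{>j})$ is bijective in the degree of $\theta z$. It therefore suffices to treat these quotients, so we may assume that $M$ is finite. If $N$ is a large power of $p$, then $\Sigma^{2N}M$ is unstable and multiplication by the unit $q_0^{2N}\in\Phi_s$ commutes with $\theta$. Since $\Rt_s\Sigma^{2N}M=\Sigma^{2N}q_0^{2N}\Rt_sM$, the unstable case gives $\theta z\in\Rt_sM$.

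The second assertion is trivial for $s=1$. For $s>1$, \eqref{eq:psi} shows that
\[
\type(k'')\equiv\type(k')+|k''|\equiv\type(k)
\]
in each term of $\psi k$, so the assertion follows from Lemma \ref{lem:iterate}.
\end{proof}

\subsection{The differential}

Let $d_M:\R_1M\to\Sigma^{-1}M$ be the restriction of \eqref{eq:eval}.

\begin{definition}\label{def:d}
Put $\DD_sM=\Sigma\R_s\Sigma^{s-1}M$. For $s>0$, let $d:\DD_sM\to\DD_{s-1}M$ be the suspension of the $\A$-linear composite
\[
\R_s\Sigma^{s-1}M\subset\R_{s-1}\R_1\Sigma^{s-1}M\xrightarrow{\ \R_{s-1}(d_{\Sigma^{s-1}M})\ }\R_{s-1}\Sigma^{s-2}M.
\]
\end{definition}

\begin{remark}
These are the modules and maps of \cite{Powell}: Definition \ref{def:R} is the explicit form of $\R_s$ reached in Sections 6 and 7 there, and Definition \ref{def:d} is that of Section 8. The total powers are normalized with different signs, which affects neither $\R_s$ nor $d$.
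\end{remark}

\begin{lemma}\label{lem:H0}
The cokernel of $d:\DD_1M\to\DD_0M=M$ is $\D M$.
\end{lemma}

\begin{proof}
The module $\R_1M$ is spanned by the elements $\mu^{1-\eta}\eps^l\,\St_1m$ with $l\geq0$ and $|m|+l+1=2i+\eta$ for some $i\in\Z$. By \eqref{eq:St1}, such an element is sent to $\pm\beta^\eta P^im$, read as zero if $i<0$. So the image of $d$, which is a submodule, is spanned by the $\beta^\eta P^im$ with $2i+\eta>|m|$.
\end{proof}

\section{The Cousin complex}\label{sect:cousin}

\subsection{The construction}

Let $A$ be an algebra with a sequence $z_0,z_1,\ldots$ of even elements. For as long as the sequence lasts, define $A$-modules
\[
N^0=A,\qquad C^s(A)=N^s[z_s^{-1}],\qquad N^{s+1}=\operatorname{coker}\big(N^s\to C^s(A)\big),
\]
and let $\delta$ be the composite $C^s(A)\to N^{s+1}\to C^{s+1}(A)$. Clearly $\delta^2=0$. The elements $z_0,\ldots,z_{s-1}$ act locally nilpotently on $C^s(A)$. A tensor product $B\otimes A$ is given the sequence of $A$, so that $C^s(B\otimes A)=B\otimes C^s(A)$.

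Suppose that an algebra morphism $\alpha:A\to A'$ satisfies
\begin{equation}\label{eq:triangular}
\alpha(z_i)\equiv(\text{unit})\cdot z_i'\pmod{z_0',\ldots,z_{i-1}'}\qquad\text{for }i\leq s.
\end{equation}
Then $\alpha(z_i)$ acts invertibly on $C^i(A')$, its powers being given by binomial expansion about the term $(\text{unit})\cdot z_i'$. By the universal property of localization, $\alpha$ extends uniquely to $\alpha$-semilinear maps $C^i(A)\to C^i(A')$, $i\leq s$, commuting with $\delta$. By uniqueness, these extensions respect composition.

Now let $C^s=C^s(J)$, for the sequence $a_0,a_1,\ldots$. It has a basis of Laurent monomials in which $a_0,\ldots,a_{s-1}$ have negative exponents, $a_s$ has any exponent, and the other generators have non-negative exponents. The map $\delta$ retains a monomial if the exponent of $a_s$ is negative and kills it otherwise. Hence \emph{$C^\bullet$ is exact in positive cohomological degrees}.

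\subsection{The action of the Steenrod algebra}

Give $J$ and $C^\bullet$ a degree and a weight as follows:
\[
(\deg,\wt)(a_0)=(1,1),\quad(\deg,\wt)(a_i)=(2,2p^i)\ \ (i>0),\quad(\deg,\wt)(b_i)=(1,2p^i).
\]
Signs in products are still governed by the original parity, for which $a_0$ is even. Let $C^s(n)$ be the part of weight $n$, graded by degree.

The function $\wt-p^s\deg$ is negative on $a_0,\ldots,a_{s-1}$, zero on $a_s$, and positive on the remaining generators other than $b_0,\ldots,b_{s-1}$. It is therefore bounded below on the basis of $C^s$, so $C^s(n)$ is bounded above.

For $g$ an invertible substitution over $B$, let $g^*:J\to B\otimes J$ be the algebra morphism carrying the universal substitution $f$ to $g\circ f$. It preserves weight and satisfies \eqref{eq:triangular}, so it extends to $C^\bullet$. The identities $(g\circ h)^*=h^*g^*$ and $(cx,c^2y)^*=c^{\deg}$ hold on $J$, hence on $C^\bullet$. By Theorem \ref{thm:milnor}, $C^\bullet(n)$ is a complex of $\A$-modules.

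Let $J_s=\Lambda(b_0,\ldots,b_{s-1})\otimes\F[a_0,\ldots,a_s]$ be the quotient of $J$ by the remaining generators. Put $W^s=C^s(J_s)$, with weight $n$ part $W^s(n)$, and let $\pi:C^s\to W^s$ be the projection.

\begin{proposition}\label{prop:cofree}
For every $\A$-module $M$, composition with $\pi$ is a bijection between spaces of degree-preserving maps
\[
\Hom_\A(M,C^s(n))\xrightarrow{\ \cong\ }\Hom_\F(M,W^s(n)).
\]
\end{proposition}

\begin{proof}
Consider $\Theta=(1\otimes\pi)u^*:C^s\to\A_*\otimes W^s$. Since $W^s(n)$ is bounded above, $\A_*\otimes W^s(n)$ is the coinduced module $\Hom_\F(\A,W^s(n))$, and in weight $n$ the map $\Theta$ is the $\A$-linear map $c\mapsto(\theta\mapsto\pi\theta c)$. It suffices to show that $\Theta$ is bijective.

Let $I=(a_0,\ldots,a_{s-1})$. The underlying algebra morphism $J\to\A_*\otimes J_s$ satisfies $\Theta a_i\equiv a_i$ modulo $I^p$ for $i\leq s$. Modulo $I$, it satisfies
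\[
\Theta b_i\equiv b_i\ \ (i<s),\qquad
\Theta b_{s+j}\equiv\tau_j\bar a_s^{\,p^j}\ \ (j\geq0),\qquad
\Theta a_{s+j}\equiv\xi_j\bar a_s^{\,p^j}\ \ (j>0).
\]
It thus induces an isomorphism $(J/I)[a_s^{-1}]\cong\A_*\otimes(J_s/I)[a_s^{-1}]$.

Filter $C^s$ and $W^s$ by the total order of the pole in $a_0,\ldots,a_{s-1}$. These filtrations are increasing, exhaustive and bounded below. By the congruences, $\Theta$ preserves them. The associated graded map is the above isomorphism tensored with the identity on the negative monomials in $a_0,\ldots,a_{s-1}$. Hence $\Theta$ is bijective.
\end{proof}

\section{The residue pairing}\label{sect:pairing}

\subsection{The pairing}

Give $K_s$ the sequence $q_0,\ldots,q_s$. Since $q_s=\pm1$, the module $C^s(K_s)$ has a basis of monomials in $r_0,\ldots,r_{s-1}$ and $q_0,\ldots,q_{s-1}$ in which each $q_i$ has negative exponent. Let $\Res_s:C^s(K_s)\to\F$ take the coefficient of
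\[
\omega_s=\frac{r_0\cdots r_{s-1}}{q_0\cdots q_{s-1}}.
\]
For $s>0$, this monomial has degree $-1-(s-1)p^s$ and type $s-1$.

The morphism $J\to K_s$ carrying $f$ to $f_s$ extends to maps $C^i\to C^i(K_s)$ for $i\leq s$, written $c\mapsto c(f_s)$. Using \eqref{eq:free}, pair $(\DD_sM)^n$ with $\Hom_\A(M,C^s(n))$ by
\[
\big\langle\sigma k\,\St_s(\sigma^{s-1}m),\ \phi\big\rangle=\Res_s\big(k\cdot\phi(m)(f_s)\big).
\]

\begin{proposition}\label{prop:perfect}
This pairing identifies $\Hom_\A(M,C^s(n))$ with the linear dual of $(\DD_sM)^n$.
\end{proposition}

\begin{proof}
Evaluation at $f_s$ factors through $\pi$. By Proposition \ref{prop:cofree}, we may replace $\phi$ by an arbitrary family of linear maps $M^t\to W^s(n)^t$. For $s=0$, $W^0(n)$ is spanned by $a_0^n$, and the claim is clear.

Let $s>0$. Evaluation sends $a_i$ to $q_i$ and $b_i$ to $r_i$; in particular it sends $a_s$ to $\pm1$. Up to sign, it sends each monomial of $W^s(n)^t$ to a monomial of $C^s(K_s)$ of degree $p^st-n$ and type $t$. Each of these occurs exactly once, because the exponent of $a_s$ is recovered from $t$.

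Under $(k,F)\mapsto\Res_s(kF)$, these monomials are dual, up to sign, to the finitely many monomials $k\in K_s$ of degree $n-1-p^s(t+s-1)$ and type $t+s-1$. By \eqref{eq:free}, the latter index the copies of $M^t$ in $(\DD_sM)^n$.
\end{proof}

\subsection{Compatibility with the differentials}

Fix $s>0$ and put $B=K_1[\eps^{-1}]\subset\Phi_1$. Regard $\psi$ as an algebra morphism $K_s\to B\otimes K_{s-1}$. By \eqref{eq:psi}, it satisfies \eqref{eq:triangular} for $i\leq s-1$, so it extends to
\[
\psi:C^{s-1}(K_s)\to B\otimes C^{s-1}(K_{s-1}).
\]
Define a linear form on the target by $\rho(b\otimes F)=\partial(b)\Res_{s-1}(F)$. The Jacobian factor $\eps^{s-1}$ in the following formula accounts for the suspension $\Sigma^{s-1}$ in the definition of $\DD_s$.

\begin{lemma}\label{lem:change}
For $F\in C^{s-1}(K_s)$, one has $\Res_s(\delta F)=\pm\rho(\eps^{s-1}\psi F)$, with a sign depending only on $s$.
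\end{lemma}

\begin{proof}
Let $F$ be a product of some of the $r_i$ with $\prod_{i<s}q_i^{k_i}$. The left side is the coefficient of $\omega_s$ in $F$. The $\psi r_i$ are linear in the $s$ odd variables $\mu,r_0',\ldots,r_{s-2}'$, so both sides vanish unless $F$ contains every $r_i$. Assume that $F=r_0\cdots r_{s-1}\prod q_i^{k_i}$.

Put $t_0=\eps q_0'$ and $t_i=\eps^2q_i'$ for $0<i<s$; these monomials are algebraically independent. Since $\psi r_{s-1}=\pm\mu$ and $q'_{s-1}=\pm1$,
\[
\psi(r_0\cdots r_{s-1})=\pm\eps^{s-1}\mu\,r_0'\cdots r_{s-2}',\qquad
t_0\cdots t_{s-1}=\pm\eps^{2s-1}q_0'\cdots q_{s-2}'.
\]
Up to sign, $\rho$ takes the coefficient of $(\mu/\eps)\,\omega_{s-1}$. So, up to a fixed sign, $\rho(\eps^{s-1}\psi F)$ is the coefficient of $(t_0\cdots t_{s-1})^{-1}$ in the binomial expansion of $\prod(\psi q_i)^{k_i}$.

By \eqref{eq:psi}, $\psi q_i=t_i+c_i^p$, where $c_0=0$ and $c_i=-\bar q'_{i-1}=\pm\bar t_{i-1}/t_{s-1}$ for $i>0$. By Lemma \ref{lem:residue}, the coefficient is $1$ if every $k_i$ is $-1$, and is zero otherwise.
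\end{proof}

\begin{proposition}\label{prop:adjoint}
For $z\in(\DD_sM)^n$ and $\phi\in\Hom_\A(M,C^{s-1}(n))$, one has $\langle z,\delta\phi\rangle=\pm\langle dz,\phi\rangle$, with a sign depending only on $s$ and $n$.
\end{proposition}

\begin{proof}
Take $z=\sigma k\,\St_s(\sigma^{s-1}m)$. Write $\psi k=\sum k'k''$ and $\St_1m=\sum_lc_l\otimes m_l$, with $c_l\in B$. By \eqref{eq:St1}, $\St_1(\sigma^{s-1}m)=\sum_l\eps^{s-1}c_l\otimes\sigma^{s-1}m_l$, so Lemma \ref{lem:iterate} gives
\begin{equation}\label{eq:dz}
dz=\sum(-1)^{|m_l|+s-1}\,\partial(\eps^{s-1}k''c_l)\ \sigma k'\,\St_{s-1}(\sigma^{s-2}m_l).
\end{equation}
Each non-zero term has degree $n=1+|k'|+p^{s-1}(|m_l|+s-2)$, so the displayed sign equals $(-1)^{n+|k'|}$.

Since $\psi$ carries $f_s$ to $f_1\circ f_{s-1}$, we have $\psi(c(f_s))=(f_1^*c)(f_{s-1})$ for $c\in J$, and hence for $c\in C^{s-1}$. Since $\phi$ is $\A$-linear, $f_1^*\phi(m)=\sum_lc_l\otimes\phi(m_l)$; this sum is finite because $C^{s-1}(n)$ is bounded above. Lemma \ref{lem:change} now gives
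\begin{align*}
\langle z,\delta\phi\rangle
&=\Res_s\delta\big(k\cdot\phi(m)(f_s)\big)\\
&=\pm\sum\rho\big(\eps^{s-1}k'k''c_l\cdot\phi(m_l)(f_{s-1})\big)\\
&=\pm\sum(-1)^{|k'|}\,\partial(\eps^{s-1}k''c_l)\,\Res_{s-1}\big(k'\cdot\phi(m_l)(f_{s-1})\big),
\end{align*}
where the last step uses that $\partial$ vanishes on even elements. By \eqref{eq:dz}, this is $\pm(-1)^n\langle dz,\phi\rangle$.
\end{proof}

Together with the exactness of $C^\bullet$, Propositions \ref{prop:perfect} and \ref{prop:adjoint} prove Theorem \ref{THM:dual}.

\section{Derived functors of destabilization}\label{sect:derived}

\begin{proof}[Proof of Theorem \ref{THM:main}]
By Section \ref{sect:singer}, each $\DD_s$ is an exact functor to $\A$-modules, and $d$ is natural and $\A$-linear. By Theorem \ref{THM:dual}, the linear dual of $(\DD_\bullet M)^n$ is $\Hom_\A(M,C^\bullet(n))$, up to the signs of the differentials. Since $\delta^2=0$, it follows that $d^2=0$. If $M$ is free, then $\Hom_\A(M,-)$ is exact, so $H_s(\DD_\bullet M)=0$ for $s>0$.

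For any $M$, choose a free resolution $F_\bullet\to M$ and consider the maps of complexes of $\A$-modules
\[
\DD_\bullet M\longleftarrow\operatorname{Tot}(\DD_\bullet F_\bullet)\longrightarrow\D F_\bullet.
\]
The first is a quasi-isomorphism because each $\DD_s$ is exact. The second is one by the case of free modules and Lemma \ref{lem:H0}. Passing to homology gives the natural isomorphism $H_s(\DD_\bullet M)\cong\D_sM$.
\end{proof}

As in \cite{Powell}, this yields a connectivity estimate and Zarati's theorem \cite{Zarati}.

\begin{corollary}
If $M$ vanishes in degrees below $c$, then $\D_sM$ vanishes in degrees below $1+p^s(c+s-1)$. If $M$ is unstable, then $\D_s\Sigma^{1-s}M\cong\Sigma\R_sM$.
\end{corollary}

\begin{proof}
The first statement already holds for $\DD_sM$. For the second, $d_M$ and $d_{\Sigma M}$ vanish by Lemma \ref{lem:H0}, hence so do the differentials into and out of $\DD_s\Sigma^{1-s}M=\Sigma\R_sM$.
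\end{proof}

\begin{remark}
By Theorem \ref{THM:dual} and Lemma \ref{lem:H0}, the module $H^0(C^\bullet(n))$, which is the weight $n$ part of $J$, represents the functor $M\mapsto\Hom_\F((\D M)^n,\F)$. This recovers Miller's description of the Brown--Gitler module $J(n)$. By Proposition \ref{prop:cofree}, $C^\bullet(n)$ is an injective resolution of $J(n)$ in the category of all graded $\A$-modules.
\end{remark}

\end{document}
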